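# A Kozen-Style Completeness Theorem for Probabilistic Programs, and the Undecidability of ProbNetKAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give finitely many Horn axiom schemes that are sound and complete for equivalence of probabilistic while programs with uninterpreted actions, uninterpreted tests and Boolean variables. Loops are governed only by unrolling and the least fixpoint rule, with no side condition. A special case is the algebraic axiomatisation of probabilistic regular expressions asked for by Różowski and Silva. We then show that adding union makes such a theorem impossible: equivalence in ProbNetKAT is $\Pi^0_1$-complete, already for regular expressions with one fair coin.

## 1 Introduction

Salomaa [23] and Kozen [15] gave two different axiomatisations of regular expressions. Salomaa's fixpoint rule carries a syntactic side condition. Kozen's says that the star is a least fixpoint, needs no side condition, and therefore defines a class of algebras. His theorem was extended to programs with tests [16] and to the network language NetKAT [1]. Both extensions are complete and decidable.

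Much less is known once programs can toss coins. Różowski and Silva [22] proved a Salomaa-style completeness theorem for probabilistic regular expressions (PRE), which have no tests. They asked for an algebraic axiomatisation in Kozen's style, and noted that it is unclear which order to use. The language ProbGKAT [21] adds conditionals and while loops. It has been axiomatised for bisimilarity, which separates programs that behave identically under every interpretation, and that axiomatisation assumes uniqueness of solutions for systems of every size.

The richest of these languages is ProbNetKAT [8], which also has union and Kleene star. Decidability of its equivalence problem was left open in [24, 25, 10]. The history-free fragment is decidable [25].

This paper settles both the algebraic question and the decision problem.

- We axiomatise equivalence of probabilistic while programs, in the standard semantics of [14], with least fixpoint induction as the only rule for loops (Theorem 6.6). Derivations may use auxiliary Boolean variables.
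- For PRE no variables are needed. This answers the question of [22], and we describe the resulting order explicitly (Corollary 6.7). We also axiomatise guarded ProbNetKAT with histories, on single packets (Corollary 6.8).
- We prove that equivalence in ProbNetKAT is $\Pi^0_1$-complete, so it has no sound and complete effective axiomatisation (Theorem 7.5). Adding union to PRE already gives undecidability (Proposition 7.6).

Section 7 is independent of the rest. The lemmas are proved in the appendix.

## 2 Probabilistic While Programs

**Syntax.** Fix finite sets $A$ of actions and $T$ of primitive tests, and an infinite set $\mathit{Var}$ of Boolean variables, called *flags*. A *test* $b$ is a Boolean expression over $T\cup\mathit{Var}$, including the constants $0$ and $1$. Its negation is $\bar b$. Programs are given by

$$e,f ::= b \mid a \mid x:=v \mid e;f \mid e+_b f \mid e\oplus_p f \mid e^{(b)} \mid e^{[p]},$$

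where $a\in A$, $x\in\mathit{Var}$, $v\in\{0,1\}$ and $p\in[0,1]$. We write $\bar p=1-p$. Here $e+_bf$ is a conditional and $e^{(b)}$ is a while loop. The constructs $e\oplus_pf$ and $e^{[p]}$ replace the test by a coin of bias $p$.

The flag-free programs are those of ProbGKAT without return values. PRE is the fragment generated by $0$, $1$ and $A$ using $;$, $\oplus_p$ and $(-)^{[p]}$.

**Semantics.** An *interpretation* consists of a countable set $S$ of stores, a subset of $S$ for each $t\in T$, and a substochastic $S\times S$ matrix for each action. A program then denotes a substochastic matrix on $S\times\{0,1\}^{\mathit{Var}}$. Tests denote diagonal 0/1 matrices, actions change only the store, and assignments change only the flags. Sequencing is matrix product, and

$$e+_bf=be+\bar bf,\quad e\oplus_pf=pe+\bar pf,\quad e^{(b)}=\sum_{n\ge0}(be)^n\bar b,\quad e^{[p]}=\sum_{n\ge 0}(pe)^n\bar p .$$

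Let $\mathrm{At}$ be the set of atoms of the free Boolean algebra on $T$. A guarded string $w=\alpha_0a_1\alpha_1\cdots a_n\alpha_n$ determines an interpretation $\mathcal I_w$ with stores $0,\dots,n$. Store $i$ satisfies $\alpha_i$, action $a_i$ leads from $i-1$ to $i$ with probability 1, and all other entries of the action matrices are 0.

Suppose the flags of $e$ lie in a finite set $X$. For $\sigma,\omega\in\{0,1\}^X$, let $\mathrm{tr}_e(\sigma,w,\omega)$ be the probability under $\mathcal I_w$ that $e$ leads from $(0,\sigma)$ to $(n,\omega)$. For PRE this is the language semantics of [22]. Indeed, the expansion of an expression into its derivatives is obtained there from laws valid in every interpretation, so $\mathrm{tr}_e$ obeys the recursion defining that semantics.

**Axiomatisation.** Let $\le$ be the least preorder on programs closed under the following axioms, where $e\equiv f$ abbreviates $e\le f$ and $f\le e$.

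> **Order.** $0\le e$. The operations $;$ and $\oplus_p$ are monotone.
>
> **(Cancel)** If $e\oplus_pg\le f\oplus_pg$ and $p>0$, then $e\le f$.
>
> **Probabilistic choice.**
> $$e\oplus_pe\equiv e,\qquad e\oplus_1f\equiv e,\qquad e\oplus_pf\equiv f\oplus_{\bar p}e,$$
> $$(e\oplus_pf)\oplus_qg\equiv e\oplus_{pq}\big(f\oplus_{\bar pq/(1-pq)}g\big)\quad(pq\ne1).$$
>
> **Sequencing.** The operation $;$ is associative, has unit $1$ and two-sided zero $0$, and distributes over $\oplus_p$ on both sides.
>
> **Tests.** $b\equiv c$ whenever $b$ and $c$ are Boolean equivalent, and
> $$b;c\equiv b\wedge c,\qquad 1+_b1\equiv1,\qquad (e+_bf)\oplus_{1/2}0\equiv (b;e)\oplus_{1/2}(\bar b;f).$$
>
> **(Unroll)**
> $$(e;e^{(b)})+_b1\equiv e^{(b)},\qquad (e;e^{[p]})\oplus_p1\equiv e^{[p]}.$$
>
> **(Ind)**
> $$\frac{(e;g)+_bf\le g}{e^{(b)};f\le g}\qquad\qquad\frac{(e;g)\oplus_pf\le g}{e^{[p]};f\le g}$$
>
> **Flags.** Writing $(x=1)$ for $x$ and $(x=0)$ for $\bar x$,
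> $$x:=u;\,x:=v\equiv x:=v,\qquad x:=v;(x=v)\equiv x:=v,\qquad (x=v);x:=v\equiv(x=v).$$
> Both $x:=v$ and $(x=v)$ commute with each $a\in A$, each $t\in T$, and each $y:=u$ and $(y=u)$ with $y\neq x$.

The flag axioms are ground equations between constants, as in KAT+B! [9]. All other axioms are Horn formulas in which $e,f,g$ range over arbitrary programs.

**Example 2.1.** The equation $g\equiv((e\oplus_{1/2}1);g)\oplus_{1/2}1$ can be rearranged to
$$g\oplus_{3/4}g\equiv((e;g)\oplus_{1/3}1)\oplus_{3/4}g .$$
By Cancel it is equivalent to $g\equiv(e;g)\oplus_{1/3}1$. So each of $(e\oplus_{1/2}1)^{[1/2]}$ and $e^{[1/3]}$ satisfies the unrolling equation of the other, and Ind proves them equivalent. Likewise, $(e;0)\oplus_11\equiv0$ gives $e^{[1]}\equiv0$.

## 3 Roadmap to Completeness

Cancel lets us calculate with programs inside an ordered real algebra. There, a finite probabilistic automaton $M$ becomes a system of linear equations. The proof has four steps.

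1. Every such system has a least solution $y^M$, and every program is described by one.
2. Two states with the same language are linked by two nonnegative simulation matrices out of a common automaton.
3. Least solutions are preserved by homomorphisms.
4. Least solutions are preserved by all simulations.

The difficulty is that Ind only gives upper bounds on loops. A simulation $H$ from $N$ to $M$ immediately yields $y^N\le Hy^M$. In Kleene algebra, a second, right-handed induction rule supplies the converse. We have no such rule, and transposing a substochastic matrix need not give a substochastic matrix. Steps 3 and 4 obtain the converse from auxiliary automata that are substochastic by construction.

## 4 Linear Structure and Automata

Let $P$ be the set of programs modulo $\equiv$.

**Lemma 4.1.** *There is an associative real algebra $R$, spanned by $P$ and partially ordered as a vector space, with the following properties.*

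1. *On $P$, the zero, unit, product and order of $R$ are $0$, $1$, $;$ and $\le$. Moreover $e\oplus_pf=pe+\bar pf$, $\;e+_bf=be+\bar bf$ and $b+\bar b=1$.*
2. *The cone $C=\{\lambda e:\lambda\ge0,\ e\in P\}$ is closed under sums and products. Its elements are nonnegative, and multiplication by them is monotone on either side.*
3. *Both Ind rules hold for all $f,g\in C$.*

It follows that a test is the sum of any finite partition of it into tests. If the tests $b_i$ are pairwise disjoint and $e_i\in P$, then $\sum_ib_ie_i$ is a nested conditional, so it lies in $P$.

For a valuation $\sigma$ of a finite set of flags, let $\sigma?$ be the test for $\sigma$, and let $\sigma!$ be the sequence of assignments establishing it. For valuations of the same set, the flag axioms give

$$\sigma!\,\tau!=\tau!,\qquad \sigma!\,\tau?=\begin{cases}\sigma!&\text{if }\sigma=\tau\\0&\text{otherwise,}\end{cases}\qquad \sum_\sigma\sigma?\,\sigma!=1. \tag{1}$$

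Both $\sigma?$ and $\sigma!$ commute with actions and atoms.

**Automata.** Fix a finite set $X$ containing the flags of the programs to be compared, and put $\Omega=\{0,1\}^X$. A *letter* is a pair $\ell=(\alpha,a)\in\mathrm{At}\times A$. We also write $\ell$ for $\alpha a\in P$.

An *automaton* $M$ has a finite state set $Q$ and nonnegative matrices $M_\ell\in\mathbb R^{Q\times Q}$ and $o_\alpha\in\mathbb R^{Q\times\Omega}$ such that, for all $q$ and $\alpha$,

$$\sum_{a,q'}M_{\alpha,a}(q,q')+\sum_\omega o_\alpha(q,\omega)\le1 .$$

For $T=X=\emptyset$ these are the generative systems of [22]. The *language* of a state $q$ is

$$L_q(\alpha_0a_1\cdots a_n\alpha_n,\omega)=(M_{\alpha_0,a_1}\cdots M_{\alpha_{n-1},a_n}\,o_{\alpha_n})(q,\omega).$$

Put $\mathrm{out}(q)=\sum_{\alpha,\omega}o_\alpha(q,\omega)\,\alpha\,\omega!$. A *presolution* of $M$ is a vector $z\in C^Q$ with

$$z_q\ \ge\ \mathrm{out}(q)+\sum_{\ell,q'}M_\ell(q,q')\,\ell\,z_{q'}\qquad(q\in Q).$$

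It is a *solution* if equality holds throughout.

A *simulation* from $N$ to $M$ is a nonnegative real matrix $H$ with $N_\ell H=HM_\ell$ and $o^N_\alpha=Ho^M_\alpha$ for all $\ell$ and $\alpha$. Its row sums may exceed 1. A *homomorphism* is a function on states whose 0/1 matrix is a simulation.

## 5 Soundness

**Theorem 5.1 (Soundness).** *If $e\le f$, then under every interpretation the matrix of $e$ is entrywise at most that of $f$.*

*Proof.* All axioms except Ind are immediate. If $beg+\bar bf\le g$, induction on $k$ gives $\sum_{n<k}(be)^n\bar bf\le g$, and we let $k$ tend to infinity. The probabilistic loop is treated in the same way. ∎

The same proof applies to sub-Markov kernels on measurable spaces of stores.

## 6 Completeness

**Step 1: Least solutions.** Storing the state of an automaton in flags turns it into a single while loop, to which Ind applies. This is the only use of auxiliary flags.

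**Lemma 6.1.** *Every automaton $M$ has a solution $y^M$ that lies below every presolution. If three automata have the same transition matrices and have outputs $o$, $o'$ and $o+o'$, then the least solution of the third is the sum of the other two.*

Let $r$ be the program that sets every flag in $X$ to 0.

**Lemma 6.2.** *For every program $e$ with flags in $X$, there are an automaton $M$ and states $q_\sigma$, for $\sigma\in\Omega$, such that $\sigma!\,e=r\,y^M_{q_\sigma}$ and $L_{q_\sigma}=\mathrm{tr}_e(\sigma,-,-)$.*

**Step 2: Linking equivalent states.** The pairs of nonnegative vectors that generate the same language form a polyhedral cone. Normalising each pair by its average mass makes the generators of this cone into an automaton.

**Lemma 6.3.** *If states $q_1,q_2$ of $M$ have the same language, then there are an automaton $N$, a state $i_0$ of $N$, and simulations $H_1,H_2$ from $N$ to $M$ such that row $i_0$ of $H_k$ is the unit vector at $q_k$.*

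**Step 3: Homomorphisms.** If $H$ is a simulation from $N$ to $M$, then $Hy^M$ is a solution of $N$. Hence

$$y^N\le Hy^M. \tag{2}$$

For a homomorphism we reverse this inequality by running all states of a fibre together.

**Lemma 6.4.** *If $h$ is a homomorphism from $K$ to $M$, then $y^K_k=y^M_{h(k)}$ for every state $k$.*

**Step 4: Simulations.** A simulation presents each state of $N$ as a weighted mixture of hidden states of $M$. After each step we sample the previous hidden state given the next one. We then track the set of current hidden states that lead back to a given initial one. This splits $y^N$ into parts, and Ind shows that each part dominates the matching part of $Hy^M$.

**Lemma 6.5.** *If $H$ is a simulation from $N$ to $M$, then $y^N=Hy^M$.*

**Theorem 6.6 (Completeness).** *For programs $e$ and $f$ with flags in $X$, the following are equivalent:*

1. $e\equiv f$;
2. *$e$ and $f$ have the same denotation under every interpretation;*
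3. $\mathrm{tr}_e=\mathrm{tr}_f$.

*Proof.* Soundness gives (1)⇒(2), and (2)⇒(3) is trivial.

Assume (3). Let $M$ be the disjoint union of the automata given by Lemma 6.2, with states $q_\sigma$ for $e$ and $q'_\sigma$ for $f$. Its least solution is the pair of their least solutions. Since $q_\sigma$ and $q'_\sigma$ have the same language, Lemmas 6.3 and 6.5 give

$$y^M_{q_\sigma}=(H_1y^M)_{i_0}=y^N_{i_0}=(H_2y^M)_{i_0}=y^M_{q'_\sigma}.$$

Thus $\sigma!\,e=\sigma!\,f$ for all $\sigma$. Multiplying on the left by $\sigma?$ and summing gives $e=f$ in $P$. ∎

**Corollary 6.7.** *Consider only PRE terms, with the axioms for order, probabilistic choice and sequencing, Cancel, and Unroll and Ind for $e^{[p]}$. This system is sound and complete for probabilistic language equivalence. It derives $e\le f$ if and only if $e\oplus_pg\equiv f\oplus_p0$ for some PRE $g$ and some $0<p<1$.*

The proof is in Appendix E. The order is thus a scaled version of the order $\exists g.\ e+g=f$ of Kleene algebra.

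Guarded ProbNetKAT has conditionals and while loops in place of union and star [26]. We include the logging primitive $\mathsf{dup}$, recalled in Section 7, and take the packet fields to be Boolean. Put $T=\emptyset$, regard the fields as the flags $X$, and translate $\mathsf{dup}$ to $\sum_\sigma\sigma?\,a_\sigma$, with one action $a_\sigma$ for each packet $\sigma$.

**Corollary 6.8.** *Two guarded ProbNetKAT programs have the same output distribution on every single input packet if and only if their translations are provably equivalent.*

*Proof.* The value $\mathrm{tr}_e(\sigma,a_{\sigma_1}\cdots a_{\sigma_n},\omega)$ is the probability that packet $\sigma$ leaves as $\omega$ after logging $\sigma_1,\dots,\sigma_n$. Apply Theorem 6.6. ∎

## 7 Undecidability

> **ProbNetKAT: definitions and notation** [8, 24]. A packet assigns values from finite ranges to finitely many fields. A *history* is a nonempty finite sequence of packets, headed by the current packet. Let $\mathsf H$ be the set of histories. A program denotes a Markov kernel on $2^{\mathsf H}$, with the $\sigma$-algebra generated by the events $\{Y:h\in Y\}$.
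>
> Primitives act on every history in the input set. Tests filter by the current packet, $\mathit{fld}\leftarrow v$ updates it, and $\mathsf{dup}$ duplicates it. The program $e\,\&\,f$ outputs the union of independent samples of $e$ and $f$, and $e;f$ composes kernels. The program $e\oplus_pf$, with $p$ rational, tosses one coin for the whole input set. The program $e^*$ outputs the union of all sets visited by the Markov chain with kernel $e$, including the input. Programs are *equivalent* if they denote the same kernel.

**Step 1: Random languages.** Consider regular expressions extended by $\oplus_p$. Each denotes a random language. The constants denote their usual languages. The expressions $e+f$ and $e;f$ denote the union and concatenation of independent samples, and $e\oplus_pf$ denotes a mixture. Finally, $e^*$ denotes $\bigcup_{n\geq 0}L_1\cdots L_n$ for independent samples $L_1,L_2,\dots$ of $e$.

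Translate a letter $a$ to $\mathit{fld}\leftarrow a;\mathsf{dup}$, the constants $0$ and $1$ to $\mathsf{drop}$ and $\mathsf{skip}$, and $+$ to $\&$. Write $h\cdot w$ for the effect of a word $w$ on a history $h$.

**Lemma 7.1.** *On input $Y$, the translation of $e$ outputs $\{h\cdot w:h\in Y,\ w\in L\}$, where $L$ is the random language of $e$. For fixed $h$, the map $w\mapsto h\cdot w$ is injective.*

**Step 2: Coin tosses as an input tape.** All members of a set see the same coin tosses. The tosses can therefore serve as the common input to all runs of a nondeterministic machine.

A *transducer* over an alphabet $\Theta$ has finitely many states, including an initial and a final one. It has finitely many transitions $(s,\beta,E,s')$, where $\beta$ is a bit and $E\subseteq\Theta^+$ is regular. For an infinite bit stream $\xi$, let $\mathcal T(\xi)$ be the union of the languages $E_1\cdots E_k$ over all paths from the initial to the final state whose bits form a prefix of $\xi$. From now on, $\xi$ is uniformly random.

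**Lemma 7.2.** *From an instance of Post's correspondence problem one can compute a transducer $\mathcal T$ and a regular language $E_0\subseteq\Theta^+$ such that $\Pr[E_0\subseteq\mathcal T(\xi)]$ is 1 if the instance has no solution, and 0 if it has one.*

**Step 3: Removing the states.** We encode states by the lengths of blocks of a new letter. Sequences of transitions that do not form a path produce malformed words, which a fixed regular language absorbs.

**Lemma 7.3.** *From a transducer $\mathcal T$ and a regular $E_0\subseteq\Theta^+$ one can compute words $u,v$ and ordinary regular expressions $B_0,B_1,G$ over $\{a,b\}$ such that*

$$u;(B_0\oplus_{1/2}B_1)^*;v\ +\ G \tag{3}$$

*denotes $\{a,b\}^*$ with probability $\Pr[E_0\subseteq\mathcal T(\xi)]$.*

**Step 4: The upper bound.** Any difference between two programs is visible on histories of bounded length.

**Lemma 7.4.** *Inequivalence of ProbNetKAT programs is recursively enumerable.*

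**Theorem 7.5 (Undecidability).** *Equivalence of ProbNetKAT programs is $\Pi^0_1$-complete. Hardness holds for comparing the translation of an expression of the form (3) with that of $(a+b)^*$. These programs use one Boolean field, never test it, and contain one fair coin between them. Consequently:*

1. *no sound proof system with a recursively enumerable set of theorems proves all valid equivalences, even between such programs;*
2. *no algorithm approximates the total variation distance between the outputs of two programs on a given packet with error below $1/2$.*

*Proof.* Post's problem is $\Sigma^0_1$-complete [20]. Apply Lemmas 7.2, 7.3 and 7.1 to an instance. If it has no solution, the two programs agree on every input. If it has one, their outputs on any single packet are at total variation distance 1. This proves hardness and (2), and Lemma 7.4 gives membership in $\Pi^0_1$. A $\Pi^0_1$-hard set is not recursively enumerable, which gives (1). ∎

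Infinite sets are not the source of the undecidability. For $p<1$, let $e^{[p]}$ denote the concatenation of $n$ independent samples of $e$, where $n$ has probability $p^n\bar p$. A PRE then denotes a random language with at most one word, in agreement with its usual semantics. With union added, all samples are still finite.

**Proposition 7.6.** *Equivalence of PRE extended with union is undecidable.*

*Proof.* Karhumäki and Lisovik [13] proved it undecidable whether two finite substitutions $\varphi,\psi$ satisfy $\varphi(ab^nc)=\psi(ab^nc)$ for all $n\ge0$. The expression $\varphi(a);\varphi(b)^{[1/3]};\varphi(c)$ gives a language $L$ probability $\frac23\sum_{n:\,\varphi(ab^nc)=L}3^{-n}$. Distinct sets of exponents have distinct sums. So the expressions for $\varphi$ and $\psi$ are equivalent exactly when the substitutions agree on $ab^*c$. ∎

## 8 Discussion

With guarded branching, least fixpoint induction proves every valid equivalence of probabilistic programs. With union as ProbNetKAT interprets it, no effective proof system does.

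**Related work.** Krob [18] showed that one induction rule suffices for Kleene algebra; see also [4, 11]. Ésik [5] showed that least fixpoint induction yields the identities of iteration theories. Lemma 6.4 is a probabilistic form of those identities, and its proof borrows the idea of transformation automata, as used by Kappé [11].

The closest weighted results are due to Bloom and Ésik [3] and Ésik and Kuich [6]. They prove completeness of least fixpoint rules for rational series over suitable semirings. Those theorems assume a total sum and a total star, and substochastic kernels have neither.

Béal, Lombardy and Sakarovitch [2] factor simulations through coverings and co-coverings, and the automaton $K$ in the proof of Lemma 6.5 adapts their construction. The polyhedral argument in Lemma 6.3 follows Sokolova and Woracek [27]. Cancel lets us avoid their requirement that simulations be subconvex. The program counter in Lemma 6.1 is the classical construction, discussed in [17].

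Kappé and Schmid [12] axiomatise bisimilarity for skip-free fragments of PRE and ProbGKAT. Kahn [10] proved several properties of ProbNetKAT programs undecidable, also using Post's problem, but not equivalence. Ong and Kozen [19] decide equivalence for a different combination of probability and nondeterminism, based on multisets. Lemma 7.2 adapts the classical complementation argument for rational relations [7]. Coding states by block lengths is a standard device in the theory of transductions. Lemma 7.4 extends the Markov chain construction of [25].

**Future work.** We do not know whether auxiliary flags can be avoided for flag-free programs with tests, or whether Cancel can be replaced by finitely many equation schemes. Theorem 6.6 concerns equations, and we make no completeness claim for pointwise inequalities.

## A Linear structure

*Proof of Lemma 4.1.* Stone's theorem [28] says that a set with operations $\oplus_p$ satisfying the four choice laws and cancellation is isomorphic to a convex subset of a real vector space. Embed $P$ in this way, translate $0$ to the origin, and let $R$ be the span of $P$.

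Since $P$ is convex and contains 0, every element of $R$ has the form $\lambda(f-e)$ with $\lambda>0$ and $e,f\in P$. With $p=\lambda/(\lambda+\lambda')$, we have

$$\lambda(f-e)=\lambda'(f'-e')\iff f\oplus_pe'=e\oplus_pf'. \tag{4}$$

Hence every affine map on $P$ that sends 0 to 0 extends linearly to $R$. By the sequencing axioms, $;$ therefore extends to an associative bilinear product with unit 1.

Declare $\lambda(f-e)\ge0$ when $e\le f$. This does not depend on the representation. Indeed, if both sides of (4) hold and $e'\le f'$, then
$$e\oplus_pe'\le e\oplus_pf'=f\oplus_pe',$$
so $e\le f$ by Cancel. The nonnegative elements are closed under sums because $\oplus_p$ is monotone. We obtain a vector space order that extends the order of $P$ and is therefore antisymmetric.

The test axioms give $e+_bf=be+\bar bf$ and $b+\bar b=1$. Part 2 follows from convexity, $0\le e$ and monotonicity of $;$. For part 3, choose $\varepsilon>0$ with $\varepsilon f,\varepsilon g\in P$, apply Ind, and divide by $\varepsilon$. ∎

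## B Least solutions

*Proof of Lemma 6.1.* Put $s_\alpha(q)=1-\sum_{a,q'}M_{\alpha,a}(q,q')$, and define

$$s_q=\sum_\alpha s_\alpha(q)\,\alpha,\qquad g_q=\sum_{\alpha:\,s_\alpha(q)>0}\ \sum_\omega\frac{o_\alpha(q,\omega)}{s_\alpha(q)}\,\alpha\,\omega!.$$

Then $s_qg_q=\mathrm{out}(q)$. Choose a finite set of flags with at least $2|Q|$ valuations. To each state $q$ assign two of these valuations, written $q$ and $\hat q$, all distinct. Let $u$ range over all valuations of the chosen flags. Define

$$b=\bigvee_qq?,\qquad B=\sum_qq?\Big(s_q\,\hat q!+\sum_{\ell,q'}M_\ell(q,q')\,\ell\,q'!\Big),\qquad W=B^{(b)},$$

$$G_u=\sum_q\hat q?\,u!\,g_q,\qquad y_q=\sum_uu?\,q!\,W\,G_u .$$

Under each test $q?\,\alpha$, the element $B$ is a convex combination of programs. So $B\in P$, and any representative of $B$ can be used to form $W$. The loop $W$ does not depend on the outputs, so $y$ is additive in them. It remains to show that $y$ is the least solution.

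By Unroll, $W=BW+\bar b$. Equation (1) then gives $\hat q!\,WG_u=u!\,g_q$ and

$$q!\,WG_u=s_q\,u!\,g_q+\sum_{\ell,q'}M_\ell(q,q')\,\ell\,q'!\,WG_u .$$

Multiplying on the left by $u?$ and summing over $u$ shows that $y$ is a solution.

Let $z$ be a presolution, and put $Z_u=G_u+\sum_qq?\,u!\,z_q$. Then $q!\,Z_u=u!\,z_q$ and $\hat q!\,Z_u=u!\,g_q$. Hence

$$bBZ_u+\bar bG_u=\sum_qq?\,u!\Big(s_qg_q+\sum_{\ell,q'}M_\ell(q,q')\,\ell\,z_{q'}\Big)+G_u\le Z_u .$$

Ind gives $WG_u\le Z_u$, and so $y_q\le\sum_uu?\,u!\,z_q=z_q$. ∎

## C From programs to automata

*Proof of Lemma 6.2.* We build a flowchart, move the flags into its states, and remove its silent steps.

**The flowchart.** Given a program and a continuation node $k$, we recursively create new nodes with one equation each, and designate an entry node.

- For a test, action or assignment $c$, create an entry $n$ with $z_n=cz_k$.
- For $e;f$, build the chart of $f$ with continuation $k$. Then build the chart of $e$ with the entry of $f$ as continuation, and use its entry.
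- For $e+_bf$, build both charts with continuation $k$, with entries $k_1,k_2$. Create an entry $n$ with $z_n=bz_{k_1}+\bar bz_{k_2}$.
- For $e^{(b)}$, create an entry $n$. Build the chart of $e$ with continuation $n$, with entry $k_1$, and put $z_n=bz_{k_1}+\bar bz_k$.
- For $e\oplus_pf$ and $e^{[p]}$, use $p,\bar p$ in place of $b,\bar b$.

We claim the following for every value $g\in C$ of $z_k$. The equations for $e$ have a solution in $C$ with entry value $eg$, and every presolution has entry value at least $eg$.

This is a structural induction in which only loops need an argument. For existence, set $z_n=e^{(b)}g$, solve the body by induction, and use Unroll. In a presolution, induction gives $z_n\ge bez_n+\bar bg$, so $z_n\ge e^{(b)}g$ by Ind. The probabilistic loop is the same.

For the given program $e$, use a continuation node $\mathit{ex}$ with equation $z_{\mathit{ex}}=1$, and call the entry $\mathit{en}$.

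**Moving the flags into the states.** Introduce unknowns $y_{n,\sigma}$ for $\sigma\in\Omega$, and form an *expanded system* as follows.

- The exit equation becomes $y_{\mathit{ex},\sigma}=\sigma!$.
- An equation $z_n=(x:=v)z_k$ becomes $y_{n,\sigma}=y_{k,\sigma[x\mapsto v]}$.
- In every other equation, add the index $\sigma$ to each unknown and substitute $\sigma$ for the flags in each test.

By the flag axioms, if $z$ solves the flowchart then $(\sigma!\,z_n)_{n,\sigma}$ solves the expanded system.

Conversely, if $y$ solves the expanded system, then $z_n=\sum_\sigma\sigma?\,r\,y_{n,\sigma}$ solves the flowchart. To see this, note that $\sigma!\,z_n=r\,y_{n,\sigma}$. For assignments, use this together with $(x:=v)=\sum_\sigma\sigma?\,\sigma[x\mapsto v]!$. The exit equation follows from (1), and the other equations follow by commutation.

So if $y$ is a least solution of the expanded system, the claim above yields

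$$\sigma!\,e\ \le\ r\,y_{\mathit{en},\sigma}\ \le\ r\,\sigma!\,e=\sigma!\,e. \tag{5}$$

**Removing silent steps.** The expanded system has the form $y=F(y)+\sum_\alpha E_\alpha\,\alpha y$. Here $F$ is the right-hand side of the system of an automaton $M^0$, and each $E_\alpha$ is a nonnegative real matrix. For each $\alpha$, the combined mass of $E_\alpha$, the $M^0_{\alpha,a}$ and $o^0_\alpha$ in any row is at most 1.

Fix $\alpha$. Call a state *live* if it can reach, along positive entries of $E_\alpha$, a state with nonzero $\alpha$-mass in $M^0$. Let $E$ be the restriction of $E_\alpha$ to the live states. From every live state one can reach a row of $E$ with sum below 1. Hence $\sum_nE^n=(I-E)^{-1}$ exists and is nonnegative. Extend it by zeros to a matrix $D_\alpha$ on all states, and put

$$M_{\alpha,a}=D_\alpha M^0_{\alpha,a},\qquad o_\alpha=D_\alpha o^0_\alpha .$$

On live states the vector of $\alpha$-masses of $M^0$ is at most $(I-E)\mathbf 1$. So $M$ is an automaton, and its system is $y=\sum_\alpha D_\alpha\,\alpha F(y)$.

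A state that is not live has no live $E_\alpha$-successor. Therefore $D_\alpha v=v+E_\alpha D_\alpha v$ for every vector $v$ that vanishes off the live states. Taking $v=\alpha F(y^M)$ and summing over $\alpha$ shows that $y^M$ solves the expanded system.

Now let $z$ be any solution of the expanded system in $C$. Dropping nonnegative terms gives $(I-E)\,\alpha z\ge\alpha F(z)$ on the live states. Hence $\alpha z\ge D_\alpha\,\alpha F(z)$ on all states. So $z$ is a presolution of $M$, and $y^M\le z$. Thus (5) applies to $y^M$, and we take $q_\sigma=(\mathit{en},\sigma)$.

**The language.** Fix $w=\alpha_0a_1\cdots a_n\alpha_n$ and $\omega\in\Omega$. By soundness, denotation under $\mathcal I_w$ extends to a linear and multiplicative map on $R$. Fix a valuation $\rho$ of all flags. Let $v_i(q)$ be the entry of the denotation of $y^M_q$ from $(i,\rho)$ to $(n,\rho[X\mapsto\omega])$.

The equations of $M$ give $v_n=o_{\alpha_n}(-,\omega)$ and $v_i=M_{\alpha_i,a_{i+1}}v_{i+1}$ for $i<n$. So $v_0(q)=L_q(w,\omega)$, whatever $\rho$ is. Together with (5), this gives $L_{q_\sigma}(w,\omega)=\mathrm{tr}_e(\sigma,w,\omega)$. ∎

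## D Simulations

*Proof of Lemma 6.3.* Let $Z$ be the set of pairs $(\mu,\nu)$ of nonnegative row vectors on $Q$ with $\sum_q\mu(q)L_q=\sum_q\nu(q)L_q$. It is the intersection of a linear subspace with the nonnegative orthant. Writing $|\mu|$ for the sum of the entries of $\mu$, the slice $|\mu|+|\nu|=2$ of $Z$ is therefore a polytope.

The states of $N$ are the vertices of this polytope together with $i_0=(\delta_{q_1},\delta_{q_2})$. They generate $Z$ as a cone. For a state $i=(\mu,\nu)$, the pair $(\mu M_\ell,\nu M_\ell)$ lies in $Z$. So we can choose $N_\ell(i,i')\ge0$ with

$$(\mu M_\ell,\nu M_\ell)=\sum_{i'}N_\ell(i,i')\,i'.$$

Put $o^N_\alpha(i,-)=\mu o_\alpha=\nu o_\alpha$. The mass of state $i$ at $\alpha$ is then

$$\tfrac12\Big(\sum_a|\mu M_{\alpha,a}|+|\mu o_\alpha|+\sum_a|\nu M_{\alpha,a}|+|\nu o_\alpha|\Big)\le\tfrac12(|\mu|+|\nu|)=1,$$

so $N$ is an automaton. Let row $(\mu,\nu)$ of $H_1$ be $\mu$, and let the same row of $H_2$ be $\nu$. Both are simulations by construction. ∎

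*Proof of Lemma 6.4.* By (2), it suffices to prove $y^M_{h(k)}\le y^K_k$. Replacing $K$ by its disjoint union with $M$, we may assume that all fibres $F_j=h^{-1}(j)$ are nonempty.

If $M_\ell(j,j')=0$, then $K_\ell$ vanishes on $F_j\times F_{j'}$. Otherwise the numbers $K_\ell(k,k')/M_\ell(j,j')$ form a stochastic $F_j\times F_{j'}$ matrix. Sampling its rows independently gives a distribution $\pi_{j,\ell,j'}$ on maps $\varphi:F_j\to F_{j'}$ with

$$M_\ell(j,j')\Pr[\varphi(k)=k']=K_\ell(k,k').$$

For a finite nonempty set $D$, define an automaton $K^D$. Its states are the pairs $(j,\psi)$ with $\psi:D\to F_j$, and $(j,\psi)$ has the outputs of $j$. On $\ell$ it moves to $(j',\varphi\circ\psi)$ with weight $M_\ell(j,j')\,\pi_{j,\ell,j'}(\varphi)$, where weights with the same target are added. If $D$ is a singleton, $K^D$ is isomorphic to $K$.

For any $\theta:D\to D'$, the map $(j,\psi)\mapsto(j,\psi\circ\theta)$ is a homomorphism from $K^{D'}$ to $K^D$. Let $x_j$ be the least solution of $K^{F_j}$ at the state $(j,\mathrm{id})$. Taking $D'=F_j$ and applying (2) gives

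$$x_j\le y^{K^D}_{(j,\theta)}\qquad\text{for every }D\text{ and every }\theta:D\to F_j. \tag{6}$$

Apply (6) to each successor in the equation of $K^{F_j}$ at $(j,\mathrm{id})$:

$$x_j=\mathrm{out}(j)+\sum_{\ell,j',\varphi}M_\ell(j,j')\,\pi_{j,\ell,j'}(\varphi)\,\ell\,y^{K^{F_j}}_{(j',\varphi)}\ \ge\ \mathrm{out}(j)+\sum_{\ell,j'}M_\ell(j,j')\,\ell\,x_{j'}.$$

Thus $x$ is a presolution of $M$, and $y^M_j\le x_j$. Finally, (6) with $D$ a singleton gives $x_j\le y^K_k$ for all $k\in F_j$. ∎

*Proof of Lemma 6.5.* By (2), it suffices to prove $Hy^M\le y^N$. Let $i,i'$ range over the states of $N$, and let $j,j'$ range over the state set $Q$ of $M$. Put

$$t_\ell(i,j')=\sum_jH(i,j)M_\ell(j,j')=\sum_{i'}N_\ell(i,i')H(i',j').$$

**A cover of $M$.** Let $K$ have as states the pairs $(i,j)$ with $H(i,j)>0$. Give $(i,j)$ the outputs of $j$, and put

$$K_\ell\big((i,j),(i',j')\big)=\frac{M_\ell(j,j')\,N_\ell(i,i')\,H(i',j')}{t_\ell(i,j')}.$$

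If the denominator vanishes then so does $M_\ell(j,j')$, and we take the entry to be 0. Summing over $i'$ gives $M_\ell(j,j')$. So $K$ is an automaton and $(i,j)\mapsto j$ is a homomorphism. By Lemma 6.4,

$$y^K_{(i,j)}=y^M_j. \tag{7}$$

**Splitting $y^N$.** For each $i$ and $\ell$, choose a distribution $\Pr_{i,\ell}$ on maps $\varphi:Q\to Q$ such that

$$\Pr\nolimits_{i,\ell}[\varphi(j')=j]=\frac{H(i,j)\,M_\ell(j,j')}{t_\ell(i,j')}\qquad\text{whenever }t_\ell(i,j')>0.$$

For instance, sample these values independently and put $\varphi(j')=j'$ for the remaining $j'$.

Let $N'$ have states $(i,U)$ with $U\subseteq Q$. The output of $(i,U)$ at $\alpha$ is $\sum_{j\in U}H(i,j)\,o^M_\alpha(j,-)$, which is at most $o^N_\alpha(i,-)$. On $\ell$, the state $(i,U)$ moves to $(i',\varphi^{-1}U)$ with weight $N_\ell(i,i')\Pr_{i,\ell}[\varphi]$. So $N'$ is an automaton. Write $y_{i,U}$ for its least solution. The map $i\mapsto(i,Q)$ is a homomorphism from $N$ to $N'$, so Lemma 6.4 gives

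$$y_{i,Q}=y^N_i. \tag{8}$$

We claim that $y_{i,U}$ is additive in $U$. Consider triples $(i,U,U')$ with $U\cap U'=\emptyset$, moving to $(i',\varphi^{-1}U,\varphi^{-1}U')$ with the same weights as above. Give them the outputs of $(i,U)$, of $(i,U')$, or of $(i,U\cup U')$. This yields three automata with the same transitions, and the third output is the sum of the first two. Each maps homomorphically to $N'$ by sending a triple to the pair that supplies its output.

Lemmas 6.1 and 6.4 now give $y_{i,U\cup U'}=y_{i,U}+y_{i,U'}$. In particular $y_{i,\emptyset}=0$, and

$$y_{i,U}=\sum_{j\in U}y_{i,\{j\}}. \tag{9}$$

**Comparison.** By (9), the equation of $N'$ at $(i,\{j\})$ reads

$$y_{i,\{j\}}=H(i,j)\,\mathrm{out}(j)+\sum_{\ell,i',j'}N_\ell(i,i')\,\Pr\nolimits_{i,\ell}[\varphi(j')=j]\;\ell\;y_{i',\{j'\}}.$$

For $H(i,j)>0$ put $x_{(i,j)}=y_{i,\{j\}}/H(i,j)\in C$. Divide the equation by $H(i,j)$, and drop the nonnegative terms with $H(i',j')=0$. In each remaining term with $N_\ell(i,i')>0$ we have $t_\ell(i,j')>0$. The coefficient of $\ell\,x_{(i',j')}$ is then exactly $K_\ell((i,j),(i',j'))$.

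So $x$ is a presolution of $K$, and (7) gives $H(i,j)\,y^M_j\le y_{i,\{j\}}$. This also holds when $H(i,j)=0$. Summing over $j$ and using (9) and (8), we obtain $(Hy^M)_i\le y^N_i$. ∎

## E Probabilistic regular expressions

*Proof of Corollary 6.7.* Repeat the development with PRE terms only, so that $\mathrm{At}$ and $\Omega$ are singletons and $r=\omega!=1$. Only Lemma 6.1 needs a different proof.

Consider systems $y_q=\sum_kp_{qk}\,e_{qk}\,y_k$, where $e_{qk}\in P$, $p_{qk}\ge0$ and $\sum_kp_{qk}\le1$. The index $k$ ranges over the unknowns and over finitely many parameters with values in $C$. The system of an automaton has this form, with the elements $g_q$ of Appendix B as parameters. We show by induction on the number of unknowns that there is a solution below all presolutions, and that it is additive in the parameters.

Write the last equation as $y_n=p\,e\,y_n+\bar p\,h$. Here $h$ is a subconvex combination of terms $e'y_k$ with $k\ne n$, and $h=0$ if $p=1$. Substitute $e^{[p]}h$ for $y_n$ in the other equations. After merging terms by distributivity, this is a smaller system of the same form. By Unroll, its solutions extend to solutions of the original system. By Ind, every presolution of the original system satisfies $y_n\ge e^{[p]}h$, and so restricts to a presolution of the smaller one. This completes the induction, and completeness follows as before.

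The stated condition on the order says that $f-e\in C$, which implies $e\le f$. For the converse, we check that the relation $f-e\in C$ is closed under the axioms. Only Ind is not immediate. Suppose $g=peg+\bar pf+d$ with $d\in C$.

If $p=1$, then $e^{[p]}=0$ and $g-e^{[p]}f=g\in C$. If $p<1$, we use the equation $e^{[p]}\equiv(e^{[p]};e)\oplus_p1$, which is valid and hence derivable. It says that $e^{[p]}(1-pe)=\bar p$. Therefore $g-e^{[p]}f=e^{[p]}d/\bar p\in C$. ∎

## F Undecidability

*Proof of Lemma 7.1.* The first claim is a structural induction. Writing $Y\cdot L$ for the stated output, it uses $(Y\cdot L)\cdot L'=Y\cdot(LL')$ and the fact that $Y\cdot(-)$ preserves unions. For $e^*$, the Markov chain is realised as $Y\cdot L_1\cdots L_n$ with independent samples $L_i$. For the second claim, $h\cdot w$ has $|w|$ more packets than $h$, and the newly logged packets record the letters of $w$. ∎

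*Proof of Lemma 7.2.* An instance consists of non-erasing morphisms $g_1,g_2:\Sigma^*\to\Delta^*$. A solution is a nonempty word $w$ with $g_1(w)=g_2(w)$.

Take new letters $d,z,\#$, and put $\Gamma=\Delta\cup\{d,\#\}$ and $\Theta=\Gamma\cup\{z\}$. Set $g_i(\#)=\#$. Choose $m\geq 1$ and a surjection from $\{0,1\}^m$ onto $\Sigma\cup\{\#\}$, by which blocks of $m$ bits encode letters. Let $\mathrm{pad}$ be the injective morphism that sends each $\gamma\in\Delta\cup\{\#\}$ to $d^{m-1}\gamma$.

For $i=1,2$, define a deterministic finite-state machine $D_i$ that reads bits in blocks of $m$. It emits $d$ on each of the first $m-1$ bits of a block. On the last bit it knows the encoded letter $x$, and it emits the remainder of $\mathrm{pad}(g_i(x))$. It halts if $x=\#$.

Every step emits a nonempty word. On a stream that begins with a code of $w\#$, where $w\in\Sigma^*$, the total output is $\mathrm{pad}(g_i(w)\#)$.

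The states of $\mathcal T$ are the non-halting states of $D_1$ and $D_2$, together with $\mathit{init}$ and $\mathit{fin}$. Suppose a step of $D_i$ from state $s$ reads $\beta$ and emits $u$.

- If the step halts, add the transition $(s,\beta,\Gamma^+\setminus\{u\},\mathit{fin})$.
- If it continues to $s'$, add $(s,\beta,\{u\},s')$ and $(s,\beta,\Gamma^+\setminus u\Gamma^+,\mathit{fin})$.

Suppose that $D_i$, started in $s$ on some stream, halts with total output $v$. Then the paths from $s$ to $\mathit{fin}$ on that stream produce exactly $\Gamma^+\setminus\{v\}$. This follows by induction on the number of steps, because for $v'\in\Gamma^+$,

$$u(\Gamma^+\setminus\{v'\})\ \cup\ (\Gamma^+\setminus u\Gamma^+)=\Gamma^+\setminus\{uv'\}.$$

Finally, for both bits add transitions with output $\{z\}$ from $\mathit{init}$ to itself and to the start states of $D_1$ and $D_2$.

Almost surely, for every $n\ge1$ the stream obtained by deleting the first $n$ bits of $\xi$ begins with a code of some word $w_n\#$, with $w_n\in\Sigma^*$. Then, for $v\in\Gamma^+$,

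$$z^nv\notin\mathcal T(\xi)\iff v=\mathrm{pad}(g_1(w_n)\#)=\mathrm{pad}(g_2(w_n)\#).$$

Put $E_0=z^+(\Gamma^+\setminus\{\mathrm{pad}(\#)\})$. Since the morphisms are non-erasing, $E_0\not\subseteq\mathcal T(\xi)$ holds exactly when some $w_n$ is a solution. If the instance has no solution, this never happens. If $w$ is a solution, a code of $w\#$ almost surely occurs in $\xi$ after the first bit, so it happens with probability 1. ∎

*Proof of Lemma 7.3.* Number the states $0,\dots,n$ and take a new letter $c$. For a nonempty word over $\Theta$, put

$$\kappa(\gamma_1\cdots\gamma_k)=\gamma_1c^n\gamma_2\cdots c^n\gamma_k .$$

The map $\kappa$ effectively preserves regularity. Let $B_\beta$ be a regular expression for the union of the languages $c^{\,n-s}\kappa(E)\,c^{\,s'}$ over all transitions $(s,\beta,E,s')$. Consider

$$F=c^{\,\mathit{init}};(B_0\oplus_{1/2}B_1)^*;c^{\,n-\mathit{fin}}.$$

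If $\xi$ is the sequence of coin tosses, $F$ denotes
$$F(\xi)=\bigcup_{k\ge0}c^{\,\mathit{init}}B_{\xi_1}\cdots B_{\xi_k}c^{\,n-\mathit{fin}}.$$

Each factor $B_{\xi_j}$ contributes at least one letter of $\Theta$. Where a transition ending in $s'$ meets one starting in $s$, the block of $c$'s therefore has length $n+s'-s$. The same holds at the two ends of the word, with $s'=\mathit{init}$ and $s=\mathit{fin}$ respectively. So all blocks have length $n$ exactly when the chosen transitions form a path from $\mathit{init}$ to $\mathit{fin}$. Hence, for $w\in\Theta^+$,

$$c^n\kappa(w)c^n\in F(\xi)\iff w\in\mathcal T(\xi).$$

Let $\chi$ encode the letters of $\Theta\cup\{c\}$ by distinct words of equal positive length over $\{a,b\}$. Apply $\chi$ to the letters of $F$, and let $G$ be a regular expression for the complement of $\chi(c^n\kappa(E_0)c^n)$. Then $\chi(F)+G$ has the form (3). Since $\chi$ is injective, it denotes $\{a,b\}^*$ exactly when $E_0\subseteq\mathcal T(\xi)$. ∎

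*Proof of Lemma 7.4.* Let $\mathsf H_n$ be the finite set of histories of length at most $n$. We claim that the distribution of the output intersected with $\mathsf H_n$ depends only on the input intersected with $\mathsf H_n$, and is given by a computable rational stochastic matrix on $2^{\mathsf H_n}$.

This holds for primitives because they act on histories individually and never shorten them. It is clearly preserved by $\&$, $;$ and $\oplus_p$.

For $e^*$, consider the finite Markov chain whose states are pairs consisting of the current subset of $\mathsf H_n$ and the union of the subsets seen so far. The second component never decreases, so it is constant on each closed communicating class. The distribution of its limit is given by absorption probabilities, which are rational and computable. This proves the claim.

The events determined by intersection with some $\mathsf H_n$ form an algebra that generates the $\sigma$-algebra on $2^{\mathsf H}$. So two programs are inequivalent exactly when their matrices differ for some $n$, and this condition is recursively enumerable. ∎
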